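# Equivariant symplectomorphisms of $T^*(SU(3)/T)$ and the braid group: a proof by pushing to infinity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=SU(n)$, let $T$ be its diagonal torus, and let $\mathfrak m$ be the space of Hermitian matrices with zero diagonal. Put
$$X=T^*(G/T)=G\times_T\mathfrak m,\qquad \lambda=i\operatorname{tr}(\xi g^{-1}dg),\qquad\omega=d\lambda .$$
The moment map is $\mu[g,\xi]=g\xi g^{-1}$. The Springer map is $\nu[g,\xi]=g\xi^+g^{-1}$, where $\xi^+$ is the upper triangular part of $\xi$. A point is *regular* if all $\xi_{j,j+1}\ne0$; it is then the only point of its $\nu$-fibre. Equivariant symplectomorphisms preserve $\mu$, because $G$ is semisimple.

Jin's group $\mathcal S=\mathrm{Sympl}^G_{\mathcal Z}(T^*\mathcal B)$ [J, Definition 2.1] consists of the equivariant symplectomorphisms $\varphi$ such that:

* **(S1)** $|\nu\varphi(q)-\nu(q)|=o(|q|)$ as $q\to\infty$;
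* **(S2)** every regular ray has a conic neighbourhood on which $\varphi=\mathrm{id}$ outside a compact set.

We use the topology of [J, (2.1)], which is metrizable. Thus $\varphi_k\to\varphi$ means convergence in $C^\infty_{\rm loc}$, together with $|\nu\varphi_k(q_k)-\nu(q_k)|=o(|q_k|)$ whenever $q_k\to\infty$.

**Theorem (Jin).**

1. *For every $n$ there is a natural, locally constant, surjective homomorphism $\beta:\mathcal S\to B_n$.*
2. *For $n=2,3$ its kernel is contractible, so $\beta$ is a homotopy equivalence.*

**Previous work.** The only proof I know is Jin's; Gong, Wang and Xue [GWX] use the theorem as an input. For $n=3$, Jin covers the Weyl chamber by five cones and trivializes them using Duistermaat–Heckman theory and blow-up surgery. The proof then analyses automorphisms near the three singular points of a reduced sphere, finds the homotopy type of the group over each cone, and computes a fibre product.

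**What is new.** The proof below does none of this. It exhibits an explicit symplectic vector field, defined off a codimension-two set $\Delta$, which sweeps everything to infinity along the subregular Springer fibres. A map with trivial braid can be made the identity near $\Delta$, and the vector field then sweeps it away. This takes Sections 3 and 4. It needs no normal form at the singular points and no theorem on diffeomorphism groups of surfaces.

Section 5 deals with a point of topology: convergence in $\mathcal S$ does not make (S2) uniform in families. The reduction to uniform supports is asserted without details in [J, §4.3]. I prove it in full, and Smale's theorem is used only there.

The moment level used to define $\beta$, and the twists used for surjectivity, are taken from [J].

**Conventions.** All constructions are applied to families parametrized by a metrizable space. "Near" and "compactly supported" are meant locally uniformly in the parameter. Auxiliary constants need only be small or large enough, so a partition of unity makes them continuous in the parameter. To *isotope* $\varphi$ is to compose it with a compactly supported flow of invariant Hamiltonians.

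## 2. The homomorphism

### Twists, and the case $n=2$

Let $h_j=|\xi_{j,j+1}|$, and let $\hat\xi$ be the $\{j,j+1\}$ block of $\xi$ divided by $h_j$. Off its zero set, $h_j$ generates, up to sign, the circle action
$$[g,\xi]\mapsto[gk,k^{-1}\xi k],\qquad k=\exp(it\hat\xi/2).\tag{1}$$
At $t=\pi$ this is the cotangent lift of a simple reflection. So taking $t=t(h_j)$, equal to $\pi$ near $0$ and to $0$ on $[1,\infty)$, gives an equivariant symplectomorphism $\tau_j$ of $X$. It satisfies (S2). Conjugation by $k$ preserves the nilradical of the $j$-th minimal parabolic, so $\nu\tau_j-\nu$ is bounded. Hence $\tau_j\in\mathcal S$.

For $n=2$ the nonzero fibres of $\mu$ are the orbits of (1). Thus $\varphi\in\mathcal S$ is given by (1), for a unique smooth $t(h)$ vanishing for large $h$. Restricting $\varphi$ to a cylinder $\{[\exp(it\xi_0/2),h\xi_0]\}$ shows that $t$ extends smoothly to $\mathbb R$, with $t(-h)\equiv-t(h)$ mod $2\pi$. Put $\beta(\varphi)=t(0)/\pi\in\mathbb Z$, so that $\beta(\tau_1)=1$.

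Convergence in $\mathcal S$ is convergence of $t$ in $C^\infty_{\rm loc}$ and uniformly on $[0,\infty)$. The kernel of $\beta$ is the vector space of compactly supported odd functions, so it is contractible.

### Polygons

Let $n\ge3$. An element of $\mathfrak m$ with spectrum $(r,0,\dots,0,-r)$ has the form $\xi=aa^*-\bar bb^{\mathsf T}$, with $|a_j|=|b_j|$ and $\sum a_jb_j=0$. Put $e_j=a_jb_j$, so that $\sum|e_j|=r$. As in [HK], this identifies the reduced space with the space of plane $n$-gons up to similarity,
$$M=\mathbb P\{e\in\mathbb C^n:\textstyle\sum e_j=0\}.$$
We have
$$h_j^2=(|e_j|+|e_{j+1}|)^2-|e_j+e_{j+1}|^2.\tag{2}$$
So a polygon is non-regular exactly when some $e_j\bar e_{j+1}\ge0$, that is, when it is an $(n-1)$-gon with one edge subdivided.

Each $\varphi\in\mathcal S$ induces homeomorphisms $\psi_r$ of $M$, for $r>0$. They preserve $\mathcal H=\bigcup\{e_j=0\}$, which is the locus of points with non-central stabilizer.

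Let $f^0$ be the $(n-1)$-gon with edges $e^{2\pi ij/(n-1)}$, and let $I\subset M$ be the arc of its subdivisions. The nilpotent attached to $(f^0,0)$ is $J\oplus0$, with $J$ regular. Its invariant flags form $n-1$ projective lines. Those on the $j$-th line have frames
$$\mathbf e_1,\dots,\mathbf e_{j-1},\ \ c\,\mathbf e_j+c'\mathbf e_n,\ \ -\bar c'\mathbf e_j+\bar c\,\mathbf e_n,\ \ \mathbf e_{j+1},\dots,\mathbf e_{n-1},$$
and they subdivide the $j$-th edge in the ratio $|c|^2:|c'|^2$. So $I$ is a fibre of $\nu$ modulo $G$.

**Lemma 1.** *The arc $I$ has arbitrarily small neighbourhoods $U\cong Y\times D$, where $Y$ is a ball and $D\subset\mathbb C$ is a rectangle around $[1,n]$ with coordinate $z$. In $U$ we have $e_j=0$ iff $z=j$, and $h_j=0$ iff $z\in[j,j+1]$.*

*Proof.* For an $(n-1)$-gon $f$, put $f_0=f_n=0$ and define $e=\Phi(f,z)$ by
$$e_j=(1-t_{j-1})f_{j-1}+t_jf_j,\qquad t_j=[\operatorname{Re}z-j]+i\operatorname{Im}z .$$
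Here $[\cdot]$ truncates to $[0,1]$, with no lower truncation for $j=1$ and no upper one for $j=n-1$.

Put $\zeta_j=e_j/(e_j+e_{j+1})$. For $z=j+t$ with $0\le t\le1$, the map $\Phi(\cdot,z)$ is a linear isomorphism onto the hyperplane $\zeta_j=t$. At $f^0$,
$$\frac{\partial\operatorname{Im}\zeta_j}{\partial\operatorname{Im}z}=1-\operatorname{Re}\frac{(1-t)f_{j-1}+tf_{j+1}}{f_j}>0 .$$
So along $\{f^0\}\times[1,n]$ the smooth pieces of $\Phi$ all have positive Jacobian, and $\Phi$ is a local homeomorphism. It is injective on this segment, hence near it. Finally, if $z\in[1,n]$ and $\Phi(f,z)\in I$, then $f=f^0$, since the two polygons have the same corners. The last assertions follow by compactness. ∎

By (S1), $\psi_r$ maps a smaller such neighbourhood $U'=Y'\times D'$ into $U$ for all large $r$. By (S2), it eventually fixes any given compact set of regular polygons. In particular it fixes $\{f^0\}\times\partial D'$ and regular paths between base points. It therefore induces an endomorphism $\beta(\varphi)$ of
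$$\pi_1(U\setminus\mathcal H)=\pi_1(D\setminus\{1,\dots,n\})=\langle x_1,\dots,x_n\rangle$$
which fixes $x_1\cdots x_n$. This endomorphism does not depend on $U'$ or on large $r$. It is multiplicative in $\varphi$, hence invertible.

Small loops around $\mathcal H$ go to small loops, so each $x_j$ goes to a conjugate of a power of some $x_k$. Abelianizing shows that $j\mapsto k$ is a permutation and that all the powers are $1$. By Artin's theorem [A], the automorphisms that fix $x_1\cdots x_n$ and permute the conjugacy classes of the $x_j$ form $B_n$. This defines $\beta$.

For all maps near $\varphi$ and all $r$ beyond a common bound, $\psi_r(U')\subset U$ and the base point stays in a small ball. So $\beta$ can be computed at a single $r$, and it is locally constant.

The action (1) fixes $e_j+e_{j+1}$, $h_j$ and all other edges, and makes $e_j-e_{j+1}$ a linear combination of $\cos t$ and $\sin t$. By (2), it moves $\zeta_j$ once round an ellipse with foci $0$ and $1$. So $\tau_j$ induces, in each $\zeta_j$-plane, the half twist about $[0,1]$, supported close to that segment when $r$ is large. Thus $\beta(\tau_j)$ is the $j$-th standard generator or its inverse. This proves part (1).

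## 3. The vector field

From now on $n=3$. Let $P$ be the closed Weyl chamber minus the origin. For $p=\operatorname{diag}(p_1,p_2,p_3)\in P$ put
$$x=p_1-p_2,\quad y=p_2-p_3,\quad r=\tfrac12(x+y),\quad s=x-y,\quad\rho=\min(x,y).$$
The *walls* are the two rays $\rho=0$, and the *middle ray* is $s=0$.

Let $N=\mu^{-1}(\operatorname{int}P)$. By the symplectic cross-section theorem, $T$-equivariant symplectomorphisms of $N$ preserving $p$ correspond to equivariant symplectomorphisms of $G\cdot N$. We identify $\mathfrak t$ with covectors on $P$, with the sign for which
$$(\exp(\eta)F)^*\omega=F^*\omega+dp\wedge d\eta\tag{3}$$
for every map $F$ into $N$ and every $\mathfrak t$-valued function $\eta$.

On $N$ put $a=\sqrt x\,g^{-1}\mathbf e_1$, $\bar b=\sqrt y\,g^{-1}\mathbf e_3$ and $e_j=a_jb_j$. Then $\xi=aa^*-\bar bb^{\mathsf T}+p_2$ and $\lambda=\operatorname{Im}(a^*da+b^*db)$. So $N$ is the open subset $a\neq0$, $b\ne0$ of the smooth symplectic quotient
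$$\hat N=\{(a,b)\ne0:\ \textstyle\sum e_j=0,\ \ |a_j|^2-|b_j|^2\text{ independent of }j\}/T,$$
where $T$ acts freely by $(ta,t^{-1}b)$. This is the imploded cross-section of [GJS].

A non-regular $\xi$ has determinant zero. By (2), the non-regular set is therefore
$$\Sigma=\{s=0,\ e_1\bar e_3\le0\}.$$

Define
$$\ell=e_1-e_3,\qquad\theta=\arg\ell,\qquad\omega(V,\cdot)=d\theta .$$
Thus $V$ is half the gradient of $\log|\ell|$ on the quadric $\sum e_j=0$. Put $m_j=|a_j|^2+|b_j|^2$. Let $(d_j)$ be $(1,0,-1)$ shifted by the constant that makes $\sum d_jm_j=0$. The flow of $V$ is
$$\dot a_j=\frac{d_j\bar b_j}{2\bar\ell},\qquad\dot b_j=\frac{d_j\bar a_j}{2\bar\ell},\qquad\dot e_j=\frac{d_jm_j}{2\bar\ell}.\tag{4}$$
At least two of the $m_j$ are nonzero. Hence $d_1>0>d_3$, and
$$Vx=Vy=1,\qquad V\theta=0,\qquad V|\ell|^2=v:=\textstyle\sum d_j^2m_j>0 .$$
In particular $V$ is forward complete.

To describe $\{\ell=0\}$, take the real matrices with $\xi_{12}=\xi_{23}=c>0$ and $\xi_{13}=c'$, where $|c'|\le c$. They have $p_2=-c'$ and $p_1-p_3=\sqrt{c'^2+8c^2}$. So they give a smooth homogeneous section $\iota:P\to X$ of $\mu$.

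The unit eigenvectors $\hat a(p),\hat b(p)$ for $p_1,p_3$ have the form $(k,k',k)$, with $k,k'$ real and nonzero. If $\ell=0$, then $e$ is a multiple of $(1,-2,1)$, and $p$ determines all $|a_j|$ and $|b_j|$. Hence
$$(w_1,w_2)\mapsto(w_1\hat a(p),w_2\hat b(p)),\qquad(x,y)=(|w_1|^2,|w_2|^2),$$
identifies $(\mathbb C^2\setminus0)/\mathbb Z_3$ with $\{\ell=0\}$, preserving Liouville forms. Let $\Delta$ be the closure of $G\cdot\iota(P)$. It contains the zero section and everything lying over the walls.

**Lemma 2.** *There is a continuous map $(w,z):\hat N\to\mathbb C^2/\mathbb Z_3\times\mathbb C$ with*
$$x=|w_1|^2+|z|^2,\qquad y=|w_2|^2+|z|^2,\qquad\arg z=\theta,\qquad\{w=0\}=\Sigma .$$
*It maps $\hat N\setminus\Sigma$ symplectomorphically onto $\{w\ne0\}$. The flow of $V$ fixes $w$ and increases $|z|^2$ at unit rate.*

This is an instance of Biran's decomposition into a disc bundle and a skeleton [B].

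*Proof.* Let $|z|^2$ be the backward lifetime of the trajectory, $w$ its backward limit, and $\arg z=\theta$. Trajectories are reparametrized lifts of rays in the $\ell$-plane, for the smooth connection
$$\dot a_j=\dot\ell\,d_j\bar b_j/v,\qquad\dot b_j=\dot\ell\,d_j\bar a_j/v.$$
So the limit exists, and it is either a point of $\{\ell=0\}$ or the vertex $a=b=0$.

We may assume $\theta=0$. By (4), $s$ and the $\operatorname{Im}e_j$ are constant, $\operatorname{Re}e_1$ does not decrease, and $\operatorname{Re}e_3$ does not increase. So a trajectory issuing from the vertex lies in $\Sigma$. Conversely, on $\Sigma$ the $e_j$ are real and $m_j=2|e_j|$, so their signs are preserved. Then $\ell=|e_1|+|e_3|\ge r/2$ along the whole trajectory, which must issue from the vertex. Lifetime is lower semicontinuous and at most $\rho$, so $(w,z)$ is continuous along $\Sigma$.

Off $\Sigma$, radial parallel transport makes $(w,\ell)$ smooth coordinates. In them $|z|^2=|\ell|^2\int_0^12t\,v(w,t\ell)^{-1}dt$, so $(w,z)$ are smooth coordinates too. The closed form $\omega-d|z|^2\wedge d\theta$ has $V$ in its kernel. Flowing backwards shows that it is pulled back from $\{\ell=0\}$. ∎

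**Distance at infinity.** Consider the map
$$\Pi=\big((w_1,z)/\sqrt x,\ (w_2,z)/\sqrt y\big)\in(S^3\times S^3)/\mathbb Z_3 .$$
A point of $\mu^{-1}(P)$ over the wall $y=0$ is a point of $\{b=0\}\subset\hat N$ together with a normal direction, and similarly for the other wall. So Lemma 2 extends $\Pi$ continuously to $\mu^{-1}(P)$, and $\Pi$ separates regular points with the same $p$.

On $\Sigma$, $\nu$ is a rank-one nilpotent with $\nu+\nu^*=p$. It is determined by $p$ and its entry
$$\nu_{31}=r^{-1}\textstyle\sum_{i<j}(e_i|e_j|-|e_i|e_j)=\tfrac r2e^{i\theta}.$$
Thus $(p,\Pi)$ and $\nu$ have the same fibres on the compact set $r=1$. Consequently, in (S1) and in the topology of $\mathcal S$, we may replace $|\nu q-\nu q'|/|q|$ by
$$\operatorname{dist}(q,q'):=\operatorname{dist}(\Pi q,\Pi q').$$

**Translating a map.** Let $W$ be a $T$-invariant vector field with $\omega(W,\cdot)=d\vartheta$, where $\vartheta$ is circle-valued. Suppose its flow $W^t$ translates $p$ at constant velocity. Let $\varphi$ be equivariant, with $\vartheta\circ\varphi=\vartheta+\Theta$ for an invariant real function $\Theta$. For a function $u(p)$ put
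$$\varphi^u(q)=\exp\big(-\Theta(q')\,du\big)\,W^u\varphi(q'),\qquad q'=W^{-u}q,\tag{5}$$
where $u$ and $du$ are evaluated at $p(q)$.

The map $q\mapsto W^u\varphi(q')$ pulls $\omega$ back to $\omega+du\wedge d(\Theta(q'))$. By (3), the first factor cancels the extra term. So $\varphi^u$ is an equivariant symplectomorphism, with inverse $(\varphi^{-1})^u$.

When $W=V$, we use (5) only if $\varphi=\mathrm{id}$ and $\Theta=0$ near $\Delta$. We then put $\varphi^u(q)=q$ whenever $q'$ does not exist.

## 4. The contraction

Call an equivariant symplectomorphism *tame with bound $C$* if it is the identity on $\{|w|^2\ge C\}$ and preserves $\theta$ on $\{r\ge C\}$. On the latter set it then commutes with $V$. A *tame family* is a $C^\infty_{\rm loc}$-continuous family with a continuous bound. By the description of dist, it is a continuous family in $\mathcal S$.

**Proposition 3.** *Every tame family in $\ker\beta$ is homotopic in $\mathcal S$ to the constant family $\mathrm{id}$.*

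We need two lemmas.

**Lemma 4.** *Suppose $\varphi$ fixes an invariant submanifold $A$ pointwise, with unipotent differential. Suppose also that $\varphi=\mathrm{id}$ near $\bar A\setminus K$, for a compact $K\subset A$. Then an arbitrarily $C^0$-small isotopy makes $\varphi=\mathrm{id}$ near $\bar A$. Unipotence is automatic if $A$ is coisotropic.*

*Proof.* Use an equivariant Weinstein chart for the diagonal, with fibres tangent to the antidiagonal. Near $A$, the graph of $\varphi$ is the graph of $dF$, where $F$ is invariant and vanishes to second order on $A$. The Hessian of $F$ corresponds to the Cayley transform of $d\varphi$, which is nilpotent. So the functions $tF$ generate an isotopy of embeddings near $A$. Its Hamiltonian vanishes to second order on $A$; cut it off close to $A$.

If $A$ is coisotropic, then $d\varphi$ is the identity on both $TA$ and $TX/TA\cong(TA^\omega)^*$. ∎

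Let $X^\circ$ be the open set where $PU(3)$ acts freely. There $\mu$ is a submersion, and $X^\circ$ contains all fibres over $P$ off the middle ray. A *section* is a smooth map $\gamma:P\to X^\circ$ with $\mu\gamma(p)=p$ and with $\gamma=\iota$ for small and for large $r$. After rescaling, its restriction to the middle ray is a based loop in
$$E=X^\circ\cap\mu^{-1}(\operatorname{diag}(1,0,-1)).$$
This is a principal torus bundle over the thrice-punctured sphere $M\setminus\mathcal H$.

**Lemma 5.**

(a) *Sections with homotopic loops are homotopic. A family of sections whose loops are null-homotopic is homotopic to $\iota$.*

(b) *Suppose $\varphi\iota$ is a section homotopic to $\gamma$. Then $\varphi$ can be isotoped, away from the zero section, so that $\varphi\iota=\exp(\eta)\gamma$ with $\eta:P\to\mathfrak t$ compactly supported. If $\gamma=\iota$, one can achieve $\eta=0$.*

*Proof.* (a) Use the coordinates $r$ and $\phi=s/r$ on $P$. Lift $\partial_\phi$ to a homogeneous vector field $\Xi$ on $X^\circ\cap\mu^{-1}(P)$ tangent to $\iota$. Its flow away from the middle ray exists, since $\mu$ is proper. The sections $\Xi^{(1-t)\phi}\gamma(r,t\phi)$ join $\gamma$ to a section determined by its loop. Null-homotopic loops lift to the universal cover $\mathbb R^4$ of $E$, where they contract linearly.

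(b) Let $\gamma_t$ be the homotopy. Each $\gamma_t$ embeds $P$ in $X^\circ/G$, walls included, because the chamber is orthogonal to the adjoint orbits. Since $d\mu(\dot\gamma_t)=0$, the covectors $\omega(\dot\gamma_t,\cdot)$ descend to $X^\circ/G$. Let $\alpha_t$ be their pullback to $P$.

If $\alpha_t$ is exact, these covectors extend to the differential of an invariant function. We take this function constant near the zero section and zero near infinity. Its flow then induces $\gamma_t$.

Replacing $\gamma_t$ by $\exp(\eta_t)\gamma_t$ changes $\alpha_t$ by $-\dot\eta_t$. So we can make $\alpha_t=0$, which proves the first claim. If $\varphi\iota=\exp(\eta)\iota$, then (3) shows that $\eta$ is a closed, hence exact, form on $P$. So the homotopy $\exp((1-t)\eta)\iota$ is also induced by a flow. ∎

*Proof of Proposition 3.*

**Step 1: the zero section.** On $\mu^{-1}(0)=G/T$, the map $\varphi$ acts by a Weyl group element. As $r\to0$, $\psi_r$ tends to the corresponding permutation of the $e_j$. Since $\beta(\varphi)=1$, every $\psi_r$ fixes the three points of $\mathcal H$, so this element is trivial. By Lemma 4 we may assume $\varphi=\mathrm{id}$ near the zero section. Then $\varphi\iota$ is a section.

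**Step 2: its loop is null-homotopic.** This statement concerns a single $\varphi$, which we may isotope. Let $q_0=[1:-2:1]\in M$. For large $R$, the map $\psi_R$ is supported in a disc around $I$ that avoids $q_0$. Since $\beta(\varphi)=1$, it acts trivially on $\pi_1(M\setminus\mathcal H,q_0)$. It also acts trivially on the free group $\pi_1(M\setminus(\mathcal H\cup q_0))$, based at a tangent direction at $q_0$.

The maps $\psi_r$ form an isotopy starting at the identity. So the first action is conjugation by the loop $\psi_r(q_0)$. A free group of rank two has trivial centre, so this loop is null-homotopic. By Lemma 5 we may assume
$$\varphi\iota=\exp(\eta)\iota,$$
with $\eta=0$ for small $r$ and $\eta$ equal to a constant $\eta_\infty$ for large $r$. We must show that $\eta_\infty=0$.

Now $\varphi$ fixes the surface $\iota(P)\subset X^\circ/G$ and acts on its normal plane bundle. Along each ray of $P$ this action has a winding number $k$, which is independent of the ray.

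* On the middle ray the normal plane is $T_{q_0}M$. So the second action above is conjugation by the $\pm k$-th power of the loop around $q_0$. Hence $k=0$.
* At a point $p$ of the wall of a simple root $\alpha$, the map $d\mu$ identifies $T(X^\circ/G)$ with the centralizer $\mathfrak g_p$. There $\varphi$ acts by $\operatorname{Ad}\exp(-\eta(p))$, which rotates the normal plane $\mathfrak g_p/\mathfrak t$ by $\pm\alpha(\eta(p))$.

So both simple roots vanish on $\eta_\infty$, and $\eta_\infty=0$.

**Step 3: the identity near $\Delta$.** By Step 2 and Lemma 5, we may assume that the whole family fixes $\Delta$ pointwise. The part $Z$ of $\Delta$ over the walls is coisotropic, being the preimage under $\mu$ of an invariant submanifold. Lemma 4 makes $\varphi=\mathrm{id}$ near $Z$.

The rest of $\Delta$, away from the zero section, is a symplectic submanifold of codimension two. The normal derivative of $\varphi$ along it is a compactly supported map $\operatorname{int}P\to SL_2(\mathbb R)$. Since $\operatorname{int}P\cong\mathbb R^2$, this map lifts with compact support to the universal cover $\mathbb R^3$, and so it contracts. Realize the contraction by Hamiltonians quadratic in the normal coordinate, cut off near $\Delta$. Lemma 4 now makes $\varphi=\mathrm{id}$ near $\Delta$. By tameness, $\varphi=\mathrm{id}$ on $\{|z|^2\le\epsilon\}$ for some $\epsilon>0$.

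**Step 4: pushing to infinity.** Every backward trajectory of $V$ enters $\{|z|^2\le\epsilon\}$. So $\theta\circ\varphi-\theta$ has a unique real lift $\Theta$ vanishing there. This lift also vanishes where $|w|^2\ge C$ or $r\ge C$, so it is bounded. Using (5) with $W=V$, put
$$\varphi_t=\varphi^{(1-t)r}\quad(0<t\le1),\qquad\varphi_0=\mathrm{id}.$$
Here $r(q')=t\,r(q)$. So $\varphi_t$ is the identity on $\{r\le\epsilon/t\}$ and on $\{|w|^2\ge C\}$, and it changes $\theta$ by $t\,\Theta(q')$. Hence $\varphi_t$ is tame with bound $C/t$, and $\varphi_t\to\mathrm{id}$ in $\mathcal S$ as $t\to0$, locally uniformly in the parameter. ∎

Part (2) of the theorem follows by applying Proposition 3 to the family produced by the next statement.

**Proposition 6.** *The identity map of $\mathcal S$ is homotopic to a tame family.*

Indeed, this homotopy preserves $\ker\beta$, because $\beta$ is locally constant.

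## 5. Making supports uniform

We prove Proposition 6 by truncating maps far out and interpolating between truncations. Put
$$\|\varphi\|_R=\sup_{r\ge R}\operatorname{dist}(q,\varphi q),\qquad\|\varphi\|=\|\varphi\|_0 .$$
When the data are $\delta$-close to the identity, a quantity is called *small* if it is bounded by a function of $\delta$ alone that tends to $0$ with $\delta$.

### Two tools

**Freezing.** Let $h(p)$ satisfy $Vh=1$ and $|h_x|,|h_y|\le1$. Let $\varphi$ be small on a strip $c_0<h<c_2$. Suppose it is the identity where $|z|^2\le\rho/50$ or $|s|$ is large. Then $\theta\circ\varphi-\theta$ has a small lift $\Theta$.

Fix $c_1\in(c_0,c_2)$. Choose $u=u(h)$ with $0\le u'\le1$ and $h-u<c_2$, such that $u=0$ for $h\le c_1$ and $u'=1$ for $h\ge c_2$. Then $\varphi^u$, formed with $W=V$, continues $\varphi|_{\{h\le c_1\}}$ tamely to all larger $h$. It is small: apart from rotations by at most $|\Theta|$, it moves $w$ as $\varphi$ does at $q'$, where $x$ and $y$ are no larger.

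The second tool is a parametric version of the extension lemma of Entov, Polterovich and Py [EPP]. Write $D_k=\{|\zeta|\le k\}\subset\mathbb C$. We use three classical facts.

* Normalized Riemann maps of smooth Jordan domains are smooth up to the boundary and depend smoothly on the boundary curve [BG].
* They converge uniformly when the parametrized curves converge uniformly to a Jordan curve (Radó; see [P, Chapter 2]).
* The group of diffeomorphisms of a square that are the identity near its boundary has a smooth contraction fixing $\mathrm{id}$ [S, LW].

**Lemma 7.** *Let $\psi:D_4\to\mathbb C$ range over a compact set of area-preserving embeddings that are $\delta$-close to the inclusion in $C^0$. There are $C^0$-small area-preserving diffeomorphisms $\chi$, supported in $D_3$, with $\chi=\psi$ on $D_1$. Each comes with an area-preserving isotopy to $\mathrm{id}$, supported in $D_{10}$ and not necessarily small. Both depend smoothly on $\psi$ and are trivial when $\psi=\mathrm{id}$.*

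*Proof.* Let $F$ be the normalized Riemann map from the exterior of $D_2$ to the exterior of $\psi(D_2)$. It is $C^0$-close to the identity, and $C^1$-close away from $\partial D_2$. So we can cut it off to the identity inside $D_{5/2}$.

Extend the circle map $F^{-1}\psi|_{\partial D_2}$ outwards to a map $k$, interpolating its angle linearly to the identity inside $D_{5/2}$. The maps $k$ and $F^{-1}\psi$ agree on the circle and preserve its outer side, so convex combinations of their derivatives there are invertible. Interpolate between them in a thin outer collar, using a cutoff $b$ of the distance $t$ to the circle with $|tb'(t)|$ sufficiently small. Composing with $F$ extends $\psi|_{D_2}$ to a $C^0$-small diffeomorphism $\chi'$ supported in $D_{5/2}$.

It remains to correct the area form $\Omega$. Take a partition of unity $u_i$ subordinate to four families of disjoint squares of diameter $\epsilon$. For fixed $\epsilon$, the ratios
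$$t_i=\int u_i\,\chi'^*\Omega\Big/\int u_i\Omega$$
tend to $1$ as $\delta\to0$. Moser's method inside the squares replaces each summand $u_i\chi'^*\Omega$ by $t_iu_i\Omega$, moving points by at most $4\epsilon$ in total. The form $\sum t_iu_i\Omega$ is $C^\infty$-close to $\Omega$, so a last Moser correction is small. All corrections take place in $D_3\setminus D_1$.

The isotopy comes from the third fact and Moser's method. ∎

### Small tame maps

**Lemma 8.** *A tame family with $\|\varphi\|<\delta$ and $\varphi=\mathrm{id}$ on $\{r\le R\}$, where $R>0$, contracts to $\mathrm{id}$ through small tame families equal to $\mathrm{id}$ on $\{r\le R\}$.*

*Proof.* It suffices to keep the maps equal to $\mathrm{id}$ near the zero section, since we may first conjugate by a large dilation. The main operation, in Step 3, cuts $\varphi$ at a level of $\rho$ and freezes it there. Lowering that level gives the contraction. Steps 1 and 2 prepare for it.

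**Step 1: the walls.** On a wall, $\varphi\iota=\exp(\eta_0+\eta_1)\iota$, where $\eta_0$ is central in $\mathfrak g_p$ and $\eta_1\in[\mathfrak g_p,\mathfrak g_p]$. Both are small.

Regard $\int_0^p\eta_0$ as a function of the eigenvalue that is simple on that wall. Up to a common sign, its value near infinity is the integral of the exact form $\varphi^*\lambda-\lambda$ along the wall. This is the same for both walls, since $\{|w|^2\ge C\}$ and the zero section are connected. So a homogeneous partition of unity patches the two functions into a function $f(p)$ with small, compactly supported differential. Its flow removes $\eta_0$.

The field $\eta_1$ is characteristic on the coisotropic $Z$. So it is generated by an invariant Hamiltonian vanishing on $Z$, whose vector field stays small after a cutoff close to $Z$. Use it to remove $\eta_1$, then apply Lemma 4. After enlarging $C$, we have $\varphi=\mathrm{id}$ on $\{\rho\le1/C\}$.

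**Step 2: slow dependence on $s$.** Choose $\epsilon_0$ sufficiently small and then $L$ sufficiently large, both depending on $\varphi$. On $s>0$, use (5) with $\vartheta=\arg w_1$. Then $W$ increases $|w_1|^2$ and fixes $\vartheta$, $w_2$ and $z$. Take the lift $\Theta$ that vanishes for $s\ge C$.

Put $u=s-\sigma(s)$, where $\sigma=s$ for $s\le s_1$, $\sigma'=1/L$ for $s\ge s_1+\epsilon_0$, and $1/L\le\sigma'\le1$. Move $s_1$ from $C$ to $\epsilon_0$, and do the same on $s<0$. This is a tame homotopy starting at $\varphi$.

We check that it is small. On $s\ge0$ we have $|w_2|\le|w_1|$, so $(w_2e^{i\vartheta},z)/\sqrt y$ is a uniformly continuous function of $\Pi$. The map $\varphi^u$ moves it as $\varphi$ does at $q'$, and changes $\vartheta$ by $\sigma'\Theta(q')$. There are two cases.

* Where $\sigma'=1/L$, this change is small, because tameness bounds $\Theta$ on $s\ge\epsilon_0$.
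* Elsewhere $u\le\epsilon_0$. The ratio $|w_1|^2/x$ increases along $W$, so $\Theta$ is small unless that ratio is small. In the latter case $\vartheta$ has only a small effect on $\Pi$.

**Step 3: cutting.** On $\{|z|^2\le\frac34\rho\}$ put $\alpha=(\arg w_1,\arg w_2)$ and $\zeta=ze^{-i\alpha_1-i\alpha_2}$. Then $\omega=dp\wedge d\alpha+d\lambda_0$, with $\lambda_0=\operatorname{Im}\bar\zeta\,d\zeta$. In this chart, equivariant symplectic embeddings have the form
$$(p,\alpha,\zeta)\mapsto(p,\ \alpha+A(p,\zeta),\ \psi_p(\zeta)),\qquad\psi^*\lambda_0-\lambda_0-A\,dp=dS .$$
So they are specified by area-preserving maps $\psi_p$ together with primitives $S_p$ of $\psi_p^*\lambda_0-\lambda_0$. Up to sign, the *phases* $A$ are Hamiltonians for the $p$-derivatives of $\psi_p$.

For our map, $A$ and $(\psi_p-\mathrm{id})/\sqrt\rho$ are small. They vanish for $p$ outside a compact subset of $\operatorname{int}P$, and we choose $S$ to do the same.

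Choose a smooth function $\langle s\rangle$, with slope at most $1$ in absolute value, equal to $|s|$ for $|s|\ge\epsilon_0$. Put $h=r-\langle s\rangle/2$, a smoothing of $\rho$. Fix $c\in[1/(2C),10C]$, rescale the discs $D_k$ by $\sqrt c/5$, and work on the strip $|h-c|<\epsilon_0$.

Choose a smooth odd function $\hat\sigma$, zero near $0$, with $|\hat\sigma-\sigma|\le2\epsilon_0$ and $0\le\hat\sigma'\le1/L$. Let $\psi^0_p$ be the embedding belonging to the map *before* Step 2, at the point with $\rho$-coordinate $c$ and $s$-coordinate $\hat\sigma(s)$. Let $\chi^0_p$ be its extension from Lemma 7. The $p$-derivatives of $\psi^0_p$, of $\chi^0_p$ and of the accompanying isotopy are $O(1/L)$.

By the choice of $\epsilon_0$, the map $\psi_p(\psi^0_p)^{-1}$ is as $C^2$-close to the identity as we wish. Let $F_p$ be its generating function, with $F_p(0)=0$. By the Hamilton–Jacobi equation, $\partial_pF_p$ is bounded by the oscillation of $A$ plus $O(1/L)$, so it is small. Multiply $F_p$ by a cutoff that equals $1$ on $D_2$ and is supported in $D_3$. Let $\kappa_p$ be the map this generates.

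Now $\kappa_p\chi^0_p$ equals $\psi_p$ on $D_1$. With its compactly supported primitive, it has small phases. Add to that primitive the function $f(p)$ which makes it equal to $S_p$ on $D_1$. Then $df$ is small, being a difference of small phases. We obtain a small equivariant symplectomorphism $\hat\chi$ over the whole strip, equal to $\exp(-df)$ outside $D_3$ and to $\varphi$ on $D_1$.

Write $\varphi=\hat\chi\varphi'$ on the strip, and continue both factors beyond $h=c$.

* Freeze $\varphi'$, which is the identity on $D_1$, using a function $u(h)$.
* Continue $\hat\chi$ by evaluating $F$, $f$ and $\chi^0$ at $(x-u,y-u)$. Then turn these data off as $h$ runs over $[L',2L']$: scale $F$ and $f$ to zero, and use the isotopy of $\chi^0$.

Turning off contributes phases $O(1/L')$ and relative displacements $O(1/\sqrt{L'})$. So the continuation is small for large $L'$.

This gives a small tame map $\varphi_c$, equal to $\varphi$ on $\{h\le c\}$ and continuous in $c$. For $c=1/(2C)$ all the data are trivial, so $\varphi_c=\mathrm{id}$. For $c=10C$ we have $\hat\chi=\mathrm{id}$, and freezing does not change the tame map $\varphi$, so $\varphi_c=\varphi$. ∎

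### Proof of Proposition 6

The patching is modelled on Haver's argument [H]. We regard a tame map as coming with its bound; bounds can be interpolated linearly.

Applying Lemma 8 to quotients of tame maps, choose $\epsilon_j\downarrow0$ with the following property.

> (∗) Suppose two tame maps agree on $\{r\le R\}$ and have $\|\cdot\|_R<\epsilon_{j+1}$. Then they are joined by a path of tame maps which agree with them on $\{r\le R\}$ and have $\|\cdot\|_R<\epsilon_j$. The path depends continuously on the two maps and on $R$.

Given any $\delta_j>0$, the definition of the topology provides continuous functions $R_1<R_2<\cdots$ on $\mathcal S$ with $R_j\ge j$ and $\|\varphi\|_{R_j(\varphi)}<\delta_j$.

The set $K=\{1\le r\le4,\ |z|^2\le r/2\}\subset X$ is compact and consists of regular points. Shrinking $z$ shows that $K/G$ is contractible, so $H^1(K;\mathbb R)=0$. Let $A_j$ be the closed set of those $\varphi$ which equal $\mathrm{id}$ on $R_j(\varphi)K$. By (S2), each $\varphi$ lies in $A_j$ for all large $j$.

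For $\varphi$ in a sufficiently small neighbourhood $U_j$ of $A_j$, cut off the generating function of $\varphi$ on $R_jK$. This gives an equivariant symplectomorphism $\kappa$, supported in $R_jK$, with $\|\kappa\|<\delta_j$ and
$$\kappa=\varphi\quad\text{on }\{2R_j\le r\le3R_j,\ |z|^2\le r/4\}.$$
Freeze $\kappa^{-1}\varphi$ in this shell, using $h=r$, and multiply by $\kappa$. The result $T_j\varphi$ is a tame family on $U_j$, equal to $\varphi$ on $\{r\le R_j\}$. We choose $\delta_j$ so small that both $\varphi$ and $T_j\varphi$ have $\|\cdot\|_{R_j}<\epsilon_{j+1}$.

Choose continuous functions $t_j:\mathcal S\to[0,1]$, supported in $U_j$ and equal to $1$ near $A_j$. Define $T^j\varphi$ to be the point at time $t_j(\varphi)$ on the path (∗) from $T^{j+1}\varphi$ to $T_j\varphi$, with $R=R_j$. Outside $U_j$, put $T^j=T^{j+1}$.

This descending recursion terminates locally, because $T^k=T_k$ near $A_k$. It defines tame families $T^j$ on all of $\mathcal S$, with
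$$T^j\varphi=\varphi\ \text{ on }\{r\le R_j\},\qquad\|T^j\varphi\|_{R_j}<\epsilon_j .$$
It also gives homotopies from $T^j$ to $T^{j+1}$ with the same two properties. Concatenate these over the time intervals $[1-1/j,\,1-1/(j+1)]$. The two properties show that the concatenation extends continuously to time $1$ by the identity map of $\mathcal S$.

This proves Proposition 6, and with it the theorem. ∎
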